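\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}

\title[]{The arithmetical rank of the moment map ideals\\ of quivers}
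\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in characteristic zero, the zero fibre of the moment map of a quiver requires exactly $\alpha\cdot\alpha-1$ equations whenever the dimension vector $\alpha$ is a root, and that the local cohomology in this degree is non-zero for roots only. More generally, the number of equations required is $\alpha\cdot\alpha-k$ if $\alpha$ is a sum of $k$ positive roots, but not a sum of positive roots spanning a space of smaller dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero, let $Q$ be a finite quiver, and let $\alpha=(\alpha_i)$ be a non-zero dimension vector. To every arrow $a$, with tail $t(a)$ and head $h(a)$, attach two matrices of indeterminates $x_a$ and $y_a$, of sizes $\alpha_{h(a)}\times\alpha_{t(a)}$ and $\alpha_{t(a)}\times\alpha_{h(a)}$. Let $R$ be the polynomial ring over $K$ in their entries. The \textit{moment map ideal} $I(\alpha)$ is the ideal of $R$ generated by the entries of the matrices
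\begin{equation}\label{mu}
\mu_i=\sum_{h(a)=i}x_ay_a-\sum_{t(a)=i}y_ax_a,
\end{equation}
where $i$ runs through the vertices. Its zeros are the representations of the preprojective algebra of $Q$, from which quiver varieties are constructed. We study its \textit{arithmetical rank} $\ara I(\alpha)$, i.e., the least number of polynomials generating it up to radical, and its \textit{cohomological dimension} $\cd I(\alpha)$, i.e., the largest $j$ for which $H^j_{I(\alpha)}(R)\neq0$. The matrices \eqref{mu} have $\alpha\cdot\alpha=\sum\alpha_i^2$ entries, and their traces add up to zero. Therefore
\begin{equation}\label{0}
\hgt I(\alpha)\leq\cd I(\alpha)\leq\ara I(\alpha)\leq\alpha\cdot\alpha-1.
\end{equation}
Crawley-Boevey \cite{CB01} computed the height in terms of the root system of $Q$, and characterized the dimension vectors for which the moment map is flat. For these, the four numbers in \eqref{0} coincide. In general the height is much smaller than $\alpha\cdot\alpha-1$, which leaves the problem of deciding whether fewer equations suffice.

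The analogous problem has been solved for determinantal ideals \cite{BS90}, for their symmetric and alternating counterparts \cite{Ba95}, for the nullcones of the classical groups, including the variety defined by one matrix equation $xy=0$ (see \cite{JPSW} and \cite{BMM}), and for certain generic residual intersections \cite{BPW}. For a nullcone, a lower bound in characteristic zero comes from the fact that the ring of invariants is a direct summand of the polynomial ring. This argument is not available for $I(\alpha)$, whose generators are not invariants, and we know of no earlier treatment of the problem for arbitrary quivers.

We will show that the answer is governed by the roots. Let $r(\alpha)$ be the least dimension of a space spanned by positive roots whose sum is $\alpha$. Then $\ara I(\alpha)\leq\alpha\cdot\alpha-r(\alpha)$. If $\alpha$ is a sum of exactly $r(\alpha)$ positive roots, then
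\[
\cd I(\alpha)=\ara I(\alpha)=\alpha\cdot\alpha-r(\alpha).
\]
In particular, no equation can be saved when $\alpha$ is a root. Conversely, the equality $\cd I(\alpha)=\alpha\cdot\alpha-1$ forces $\alpha$ to be a root. We obtain the same converse for the arithmetical rank, except for the proper multiples of real roots, where it remains undecided.

The upper bound is elementary, and rests on a trace argument from \cite{CB01}. The lower bound is obtained by comparing weights and degrees in local cohomology. Davison's description of the homology of preprojective stacks (\cite{D23}, \cite{D25}) yields a constituent of large weight. We then observe that the zero fibre does not change if the group is replaced by a suitable subgroup. The purity theorem of \cite{He} and \cite{BDIKP}, applied to this subgroup, forces the constituent to lie in the required degree.

\section{Preliminaries}

We begin by fixing the notation and stating the results that we borrow. The ideal $I(\alpha)$ is defined over $\QQ$, and so are all the equations used for our upper bounds. Cohomological dimensions and equalities of radicals are unaffected by field extensions. Hence, in view of \eqref{0}, we may take $K=\CC$ in all proofs.

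The quiver $Q$ may have loops and multiple arrows. Its vertex set is denoted by $Q_0$, and its Tits form by
\[
q(\alpha)=\alpha\cdot\alpha-\sum_a\alpha_{t(a)}\alpha_{h(a)}.
\]
We set $(\alpha,\beta)=q(\alpha+\beta)-q(\alpha)-q(\beta)$. The Weyl group is generated by the reflections $\alpha\mapsto\alpha-(\alpha,e_i)e_i$, where $i$ is a vertex without loops.

\begin{defn}
The \textit{real roots} are the images under the Weyl group of the vectors $e_i$, where $i$ has no loops. The positive \textit{imaginary roots} are the images of the non-zero vectors $\delta\in\mathbb{N}^{Q_0}$ that have connected support and fulfil $(\delta,e_i)\leq0$ for all $i$. By a \textit{root} we will always mean a positive root, real or imaginary.
\end{defn}

Real roots fulfil $q(\beta)=1$, and imaginary roots fulfil $q(\beta)\leq0$. It is clear from the definition that a non-zero dimension vector proportional to an imaginary root is itself an imaginary root.

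\begin{thm}[Kac \cite{Ka83}]\label{kac}
The roots are the dimension vectors of the indecomposable complex representations of $Q$. For a real root, this representation is unique up to isomorphism. The polynomial $A_\beta$ counting the absolutely indecomposable representations of dimension $\beta$ over finite fields is non-zero if and only if $\beta$ is a root.
\end{thm}

\begin{defn}
We denote by $r(\alpha)$ the minimum of $\dim(\QQ\beta_1+\dots+\QQ\beta_s)$ over all decompositions $\alpha=\beta_1+\dots+\beta_s$ into (not necessarily distinct) roots.
\end{defn}

Let $V$ be the space of all tuples $x=(x_a)$, and set $d=\dim V=\alpha\cdot\alpha-q(\alpha)$. The tuples $y=(y_a)$ form the dual space $V^*$, with respect to the pairing $\langle x,y\rangle=\sum\tr(x_ay_a)$. The group $G=\prod GL_{\alpha_i}$ acts on $V$ by change of bases. Its dimension is $\alpha\cdot\alpha$, and its rank is $|\alpha|=\sum\alpha_i$. Let $\fg$ be its Lie algebra, and let $\fg_0\subset\fg$ be the hyperplane on which the sum of the traces is zero. The formulas \eqref{mu} define the \textit{moment map} $\mu:V\oplus V^*\to\fg_0$, and
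\begin{equation}\label{pairing}
\sum_i\tr(\xi_i\mu_i(x,y))=\langle\xi\cdot x,y\rangle\qquad\mbox{for all }\xi\in\fg.
\end{equation}
Let $X=\mu^{-1}(0)$, with the reduced structure, and let $\pi:X\to Y=\mathrm{Spec}\,\CC[X]^G$ be the quotient map. When the dimension vector has to be specified, we will write $Y_\alpha$.

We will use Saito's mixed Hodge modules \cite{Sa90}. All direct images are derived, $\DD$ is Verdier duality, $\LL=\QQ(-1)[-2]$, and $\cH^n$ is the $n$-th cohomology module, which corresponds to perverse cohomology. A complex $\cC$ is called \textit{pure} if $\cH^n\cC$ is pure of weight $n$ for all $n$. Set
\[
\cK=\pi_*\DD\QQ_X\otimes\LL^{d}.
\]

\begin{rem}\label{RH}
Under the Riemann--Hilbert correspondence, $H^n_{I(\alpha)}(R)$ corresponds to the perverse sheaf underlying $\cH^n(\DD\QQ_X\otimes\LL^d)$; see \cite{RSW} or \cite{BBLSZ}. Since $\pi$ is affine, $\pi_*$ is right $t$-exact (\cite{BBD}, Th\'eor\`eme 4.1.1). Hence $\cH^n\cK=0$ for all $n>\cd I(\alpha)$.
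\end{rem}

If $H$ is a connected reductive subgroup of $G$, let $p:[X/H]\to\mathrm{Spec}\,\CC[X]^H$ be the natural map from the quotient stack, and set
\[
\cK_H=p_*\DD\QQ_{[X/H]}\otimes\LL^{d-\dim H}.
\]
This complex is bounded below. For $H=G$ it is described by the next theorem, where it is written $\cK_{G,\alpha}$. The direct sum of representations induces maps $\oplus:Y_\beta\times Y_\gamma\to Y_{\beta+\gamma}$, which are finite (\cite{MR19}, Lemma 2.1). The symbol $\Sym$ refers to the product $\oplus_*(\cC\boxtimes\cC')$.

\begin{thm}[Davison \cite{D23}, \cite{D25}]\label{davison}
There are pure Hodge modules $\cB_\beta$ of weight $0$ on $Y_\beta$, for $\beta\neq0$, such that
\[
\bigoplus_{\alpha}\cK_{G,\alpha}\cong\Sym\Big(\bigoplus_{\beta\neq0}\cB_\beta\otimes\QQ[u]\Big),\qquad\mbox{where }\ \QQ[u]=\bigoplus_{j\geq0}\LL^j.
\]
Moreover, $\sum_n\dim H^n(Y_\beta,\cB_\beta)\,\tau^{n/2}=A_\beta(\tau^{-1})$.
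\end{thm}

In particular, $\cK_G$ is pure. This last property is known for every reductive group.

\begin{thm}[Hennecart \cite{He}; see also \cite{BDIKP}]\label{purity}
Let $V$ be a representation of a connected reductive group $H$, and let $X_H\subset V\oplus V^*$ be the zero fibre of its moment map. Then the direct image of $\DD\QQ_{[X_H/H]}$ on $\mathrm{Spec}\,\CC[X_H]^H$ is pure.
\end{thm}

\section{More on the image of the moment map}

In this section we examine the scalar values taken by $\mu$. They provide both our upper bounds and the subgroup to which Theorem \ref{purity} will be applied.

Let $Z$ be the space of all $\lambda\in\QQ^{Q_0}$ whose support is contained in that of $\alpha$. We identify $Z_\CC=Z\otimes\CC$ with the space of the tuples of scalar matrices in $\fg$. The first lemma is the easy half of \cite{CB01}, Theorem 3.3.

\begin{lem}\label{trace}
If $\mu(x,y)=\lambda\in Z_\CC$, and $\beta$ is the dimension vector of a direct summand of the representation $x$, then $\lambda\cdot\beta=0$.
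\end{lem}

\begin{proof}
Let $\xi\in\fg$ be a projection onto the summand that is an endomorphism of $x$. Then $\xi\cdot x=0$, and the left-hand side of \eqref{pairing} is $\lambda\cdot\beta$.
\end{proof}

\begin{defn}
A subspace $\Lambda$ of $Z$ will be called \textit{admissible} if no non-zero element of $\Lambda_\CC$ is a value of $\mu$.
\end{defn}

For example, $\QQ\lambda$ is admissible whenever $\lambda\cdot\alpha\neq0$.

\begin{lem}\label{upper}
There is an admissible subspace of dimension $r(\alpha)$. Moreover,
\[
\ara I(\alpha)\leq\alpha\cdot\alpha-r(\alpha).
\]
\end{lem}

\begin{proof}
There are finitely many decompositions $\alpha=\beta_1+\dots+\beta_s$ into roots. For each of them, the vectors of $Z$ orthogonal to all the $\beta_j$ form a subspace of codimension at least $r(\alpha)$. Choose $\Lambda$, of dimension $r(\alpha)$, meeting each of these subspaces only in $0$. Suppose that $\mu(x,y)=\lambda\in\Lambda_\CC$, and decompose $x$ into indecomposable summands. By Theorem \ref{kac} and Lemma \ref{trace}, their dimension vectors are roots orthogonal to $\lambda$. Hence $\lambda=0$, and $\Lambda$ is admissible.

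It follows that $X=\mu^{-1}(\Lambda_\CC)$. This set is defined by $\alpha\cdot\alpha-r(\alpha)$ rational linear combinations of the entries of $\mu$.
\end{proof}

\begin{lem}\label{rankone}
If $r(\alpha)=1$ and $\alpha$ is not a root, then $\alpha=j\beta$ for a real root $\beta$ and an integer $j\geq2$. Moreover, $\beta$ is the only root proportional to $\alpha$.
\end{lem}

\begin{proof}
By assumption, $\alpha$ is a sum of roots proportional to $\alpha$. No imaginary root is proportional to $\alpha$, since $\alpha$ is not a root. At most one real root is, because $q$ takes the value $1$ at most once on a ray.
\end{proof}

\begin{lem}\label{vanishing}
If $\alpha$ is not a root, then $\cd I(\alpha)\leq\alpha\cdot\alpha-2$.
\end{lem}

\begin{proof}
Set $m=\alpha\cdot\alpha-1$. In view of Lemmas \ref{upper} and \ref{rankone}, we may assume that $\alpha=j\beta$, with $\beta$ a real root and $j\geq2$. If the support of $\alpha$ is a single vertex, then this vertex has no loops, $I(\alpha)=(0)$, and the claim is clear. Otherwise we can choose a non-zero $\lambda\in Z$ such that $\lambda\cdot\alpha=0$, and $\lambda\cdot\gamma\neq0$ for all dimension vectors $\gamma\leq\alpha$ that are not proportional to $\alpha$.

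Take a basis of the linear forms on $\fg_0$ whose first $m-1$ members vanish at $\lambda$, and let $f_1,\dots,f_{m-1},f$ be their compositions with $\mu$. Set $J=(f_1,\dots,f_{m-1})$. Then $I(\alpha)=J+(f)$, and there is an exact sequence
\[
H^{m-1}_J(R_f)\longrightarrow H^m_{I(\alpha)}(R)\longrightarrow H^m_J(R)=0.
\]
We show that the first term is zero. The zero set of $J$ in $\mathrm{Spec}\,R_f$ is $E=\mu^{-1}(\CC^*\lambda)$, and we may assume that it is not empty. Let $(x,y)\in E$. By Lemmas \ref{trace} and \ref{rankone}, all indecomposable summands of $x$ have dimension $\beta$. By Theorem \ref{kac}, this determines the $G$-orbit $O$ of $x$. Thus the projection $E\to O$ is a homogeneous fibre bundle.

According to \eqref{pairing}, the kernel of the linear map $\mu(x,-)$ is the annihilator of the tangent space to $O$ at $x$, which has dimension $d-\dim O$. Hence the fibre of $E$ over $x$ is a non-empty open subset of a vector space of dimension $d-\dim O+1$. Consequently, $E$ is smooth of pure dimension $d+1$, and its codimension in $V\oplus V^*$ is
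\[
d-1=\alpha\cdot\alpha-q(j\beta)-1=m-j^2.
\]
Therefore $H^i_J(R_f)=0$ for all $i\neq m-j^2$, and in particular for $i=m-1$.
\end{proof}

The proof of the next lemma combines two standard devices, namely the Kempf--Ness argument (see \cite{Ki94}, Section 6) and the hyperk\"ahler rotation.

\begin{lem}\label{subgroup}
Let $\Lambda$ be an admissible subspace of dimension $k$. Then $G$ has a connected reductive subgroup $H$ of rank $|\alpha|-k$ such that $\CC[X]^H=\CC[X]^G$ and $\cK_H$ is pure.
\end{lem}

\begin{proof}
For $\theta\in\Lambda\cap\ZZ^{Q_0}$, consider the character $\chi_\theta(g)=\prod\det(g_i)^{\theta_i}$. Let $H$ be the common kernel of these characters. Since they form a saturated lattice of rank $k$, the group $H$ is connected and reductive, of rank $|\alpha|-k$. Its Lie algebra is the orthogonal complement of $\Lambda_\CC$ with respect to the trace form. By \eqref{pairing}, the zero fibre of the moment map of $H$ is therefore $\mu^{-1}(\Lambda_\CC)$, which coincides with $X$ as a set. Mixed Hodge modules only depend on the reduced structure, so that $\cK_H$ is pure by Theorem \ref{purity}.

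The ring $\CC[X]^H$ is spanned by functions $f$ such that $f(gz)=\chi_\theta(g)f(z)$ for all $g\in G$, where $\theta\in\Lambda\cap\ZZ^{Q_0}$. Let $f$ be a non-zero function of this kind. We have to prove that $\theta=0$. Denote the conjugate transpose by $\dagger$, and give $V\oplus V^*$ the standard Hermitian norm. The function $\|z\|^2-\log|f(z)|^2$ on $X$ tends to infinity both at infinity and near the zeros of $f$. Hence it attains a minimum at some point $z=(x,y)$. Differentiating along $\exp(s\xi)z$, for Hermitian $\xi\in\fg$, we find that the matrix
\[
\nu_i=\sum_{h(a)=i}(x_ax_a^\dagger-y_a^\dagger y_a)+\sum_{t(a)=i}(y_ay_a^\dagger-x_a^\dagger x_a)
\]
is the scalar $\theta_i$, for all $i$. Now set $x'_a=x_a+y_a^\dagger$ and $y'_a=y_a-x_a^\dagger$. Expanding \eqref{mu} gives
\[
\mu_i(x',y')=\mu_i(x,y)-\mu_i(x,y)^\dagger-\nu_i=-\theta_i.
\]
Since $\Lambda$ is admissible, we conclude that $\theta=0$.
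\end{proof}

\section{Roots and sums of roots}

We now turn to the lower bound. Lemma \ref{transfer} relates $\cK$ to its equivariant versions. It will be used for the group $G$, in order to find a large weight in $\cK$, and for the subgroup of Lemma \ref{subgroup}, in order to locate its degree.

\begin{defn}
Let $\cC$ be a complex of mixed Hodge modules on $Y$ that is bounded below, and such that $\cH^n\cC$ has weights at least $n$ for all $n$. Its \textit{weight series} is
\[
P(\cC)=\sum_{n,w}(-1)^n\,[\Gr^W_w\cH^n\cC]\,\tau^{w/2},
\]
where the brackets denote the class of the underlying perverse sheaf in the Grothendieck group $K_0$ of the perverse sheaves on $Y$.
\end{defn}

The complexes $\cK$ and $\cK_G$ are of this kind, because direct images preserve lower bounds for weights. Recall that $K_0$ is free on the simple perverse sheaves. Thus a non-empty sum of classes of non-zero perverse sheaves is non-zero.

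\begin{lem}\label{transfer}
\begin{itemize}
\item[$(i)$] We have
\[
P(\cK)=P(\cK_G)\prod_{i\in Q_0}\prod_{j=1}^{\alpha_i}(1-\tau^j).
\]
\item[$(ii)$] Let $H$ be a connected reductive subgroup of $G$ such that $\CC[X]^H=\CC[X]^G$ and $\cK_H$ is pure. Then $\cH^n\cK$ has weights at most $n+\rk H$, for all $n$.
\end{itemize}
\end{lem}

\begin{proof}
Let $H$ be as in $(ii)$; this includes the case $H=G$. Recall how $\cK_H$ is computed. Choose an open subset $U$ of a representation of $H$, whose complement has large codimension, and which is the total space of a principal $H$-bundle $\sigma:U\to B$. Set $X_U=(X\times U)/H$ and
\[
\cF=\DD\QQ_{X_U}\otimes\LL^{d+\dim U-\dim H},
\]
and let $p_U:X_U\to Y$ be the natural map. Up to any given degree, $p_{U*}\cF$ has the same cohomology as $\cK_H$, provided that the codimension is large enough.

The quotient map $\rho:X\times U\to X_U$ is the base change of $\sigma$ along the projection $b:X_U\to B$. We have $\rho^*\cF=(\DD\QQ_X\otimes\LL^d)\boxtimes\QQ_U$. Hence $p_{U*}\rho_*\rho^*\cF=\cK\otimes H^*(U)$, and this has the same cohomology as $\cK$ up to the given degree. On the other hand, since $\sigma$ is locally trivial,
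\[
\rho_*\rho^*\cF\cong\cF\otimes b^*\sigma_*\QQ_U.
\]
The group $H$ is connected, so that the truncations of $\sigma_*\QQ_U$ form a finite filtration whose quotients are the constant complexes $H^j(H)[-j]$. We thus obtain a spectral sequence of mixed Hodge modules
\begin{equation}\label{ss}
\cH^l\cK_H\otimes H^j(H)\ \Longrightarrow\ \cH^{l+j}\cK.
\end{equation}
In all the complexes involved, the weight $w$ only occurs in degrees at most $w$. Hence one sufficiently large $U$ serves for all terms of a given weight.

According to \cite{De74}, Th\'eor\`eme 9.1.5, $H^*(H)$ is an exterior algebra on $\rk H$ generators, each of degree $2e-1$ and weight $2e$ for some $e$. Thus $H^j(H)$ has weights at most $j+\rk H$. Since $\cH^l\cK_H$ has weight $l$, claim $(ii)$ follows from \eqref{ss}. For $H=G$, each factor $GL_{\alpha_i}$ contributes the values $e=1,\dots,\alpha_i$. Claim $(i)$ follows by applying the exact functors $\Gr^W_w$ to \eqref{ss} and taking Euler characteristics.
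\end{proof}

\begin{defn}
A decomposition $\alpha=\beta_1+\dots+\beta_s$ into non-zero dimension vectors will be called \textit{effective} if $\cB_{\beta_j}\neq0$ for all $j$. The number $s$ is its \textit{length}.
\end{defn}

\begin{lem}\label{lower}
Let $k$ be a positive integer such that
\begin{itemize}
\item[$(a)$] there is an admissible subspace of dimension $k$;
\item[$(b)$] $\alpha$ has an effective decomposition of length $k$, and none of smaller length;
\item[$(c)$] in every effective decomposition of length $k$, the summands are distinct.
\end{itemize}
Then $\cd I(\alpha)\geq\alpha\cdot\alpha-k$.
\end{lem}

\begin{proof}
By Theorem \ref{davison}, $\cK_G$ is a direct sum indexed by the effective decompositions $\alpha=\beta_1+\dots+\beta_s$, taken up to order. Given one of them, let $S$ be the group of the permutations of $1,\dots,s$ that leave the sequence $(\beta_j)$ unchanged, and set
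\[
\cP=\oplus_*(\cB_{\beta_1}\boxtimes\dots\boxtimes\cB_{\beta_s}).
\]
Since $\oplus$ is finite, $\cP$ is a non-zero pure Hodge module of weight $0$. The group $S$ acts on it, and the corresponding summand of $\cK_G$ is $(\cP\otimes\QQ[u_1,\dots,u_s])^S$.

The irreducible representations of $S$ are defined over $\QQ$. For each of their characters $\psi$, let $\cP_\psi$ be the corresponding multiplicity object of $\cP$. By Molien's formula, the weight series of the summand is
\[
\sum_\psi\,[\cP_\psi]\ \frac1{|S|}\sum_{g\in S}\frac{\psi(g)}{\det(1-\tau g)},
\]
where $g$ is viewed as an $s\times s$ permutation matrix. This is a rational function of $\tau$, and it is $O(\tau^{-s})$ as $\tau\to\infty$. If $s=k$, then $S$ is trivial by $(c)$, and the series is $[\cP]/(1-\tau)^k$. Hence, by $(b)$, the rational function $P(\cK_G)$ fulfils
\[
P(\cK_G)=(-1)^k\,c\,\tau^{-k}+O(\tau^{-k-1}),
\]
where $c$ is the sum of the classes $[\cP]$ over the effective decompositions of length $k$. In particular, $c\neq0$.

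The product in Lemma \ref{transfer} $(i)$ is a polynomial of degree $(\alpha\cdot\alpha+|\alpha|)/2$ with leading coefficient $\pm1$. The series $P(\cK)$ has finitely many terms, because $\cK$ is bounded. It follows that its leading term is $\pm c\,\tau^{w/2}$, where
\[
w=\alpha\cdot\alpha+|\alpha|-2k.
\]
Consequently, $\Gr^W_w\cH^n\cK\neq0$ for some $n$. By $(a)$ and Lemma \ref{subgroup}, we can apply Lemma \ref{transfer} $(ii)$ to a subgroup of rank $|\alpha|-k$. This gives
\[
n\geq w-(|\alpha|-k)=\alpha\cdot\alpha-k,
\]
and the claim follows from Remark \ref{RH}.
\end{proof}

\begin{cor}\label{support}
The module $\cB_\alpha$ is non-zero if and only if $\alpha$ is a root.
\end{cor}

\begin{proof}
If $\alpha$ is a root, then $\cB_\alpha$ has non-zero cohomology by Theorems \ref{kac} and \ref{davison}. Conversely, if $\cB_\alpha\neq0$, then the assumptions of Lemma \ref{lower} hold for $k=1$, with the admissible subspace $\QQ\alpha$. Thus $\cd I(\alpha)\geq\alpha\cdot\alpha-1$, and $\alpha$ is a root by Lemma \ref{vanishing}.
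\end{proof}

\begin{thm}\label{main}
Let $Q$ be a finite quiver, and let $\alpha$ be a non-zero dimension vector that is a sum of $r(\alpha)$ roots. Then, over every field of characteristic zero,
\[
\ara I(\alpha)=\cd I(\alpha)=\alpha\cdot\alpha-r(\alpha).
\]
\end{thm}

\begin{proof}
Set $k=r(\alpha)$. We check the assumptions of Lemma \ref{lower}. Condition $(a)$ holds by Lemma \ref{upper}. By Corollary \ref{support}, applied to the summands, the effective decompositions of $\alpha$ are exactly its decompositions into roots. The summands of any such decomposition span a space of dimension at least $k$. Hence its length is at least $k$, and in case of equality the summands are linearly independent. Since a decomposition of length $k$ exists by assumption, $(b)$ and $(c)$ hold. Lemmas \ref{lower} and \ref{upper} now give
\[
\alpha\cdot\alpha-k\leq\cd I(\alpha)\leq\ara I(\alpha)\leq\alpha\cdot\alpha-k.\qedhere
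\]
\end{proof}

\begin{cor}\label{criterion}
Let $\alpha$ be a non-zero dimension vector.
\begin{itemize}
\item[$(i)$] We have $\cd I(\alpha)=\alpha\cdot\alpha-1$ if and only if $\alpha$ is a root.
\item[$(ii)$] Suppose that $\alpha$ is not of the form $j\beta$, with $\beta$ a real root and $j\geq2$. Then $\ara I(\alpha)=\alpha\cdot\alpha-1$ if and only if $\alpha$ is a root.
\end{itemize}
\end{cor}

\begin{proof}
If $\alpha$ is a root, then Theorem \ref{main} applies with $r(\alpha)=1$. The converse in $(i)$ is Lemma \ref{vanishing}. In $(ii)$, if $\alpha$ is not a root, then $r(\alpha)\geq2$ by Lemma \ref{rankone}, and we conclude by Lemma \ref{upper}.
\end{proof}

\section{Final Remarks}

The assumption in Corollary \ref{criterion} $(ii)$ holds whenever the entries of $\alpha$ are coprime. It therefore holds for the framed moment maps defining Nakajima's quiver varieties. These are obtained by adjoining to the quiver one vertex of dimension $1$ (see the introduction of \cite{CB01}).

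Corollary \ref{criterion} also implies that, for every root $\alpha$, the complex moment map $\mu:V\oplus V^*\to\fg_0$ is surjective. In fact, if $\xi\in\fg_0$ were not a value of $\mu$, then we would have $X=\mu^{-1}(\CC\xi)$, and $\alpha\cdot\alpha-2$ equations would define $X$.

\medskip
The next two examples show that the value found in Theorem \ref{main} can exceed the height by an arbitrary amount. The heights are computed from \cite{CB01}, Theorem 4.4.

First let $Q$ consist of two vertices joined by two arrows in the same direction, and let $\alpha=(n,n)$. Then $I(\alpha)$ is generated by the entries of
\[
x_1y_1+x_2y_2\qquad\mbox{and}\qquad y_1x_1+y_2x_2,
\]
where the four matrices are square of size $n$. The vector $\alpha$ is an imaginary root, whence
\[
\hgt I(\alpha)=2n^2-n,\qquad\ara I(\alpha)=2n^2-1.
\]

Next let $Q$ be a path on $n$ vertices, and let $\alpha=(n,n-1,\dots,1)$. In the usual coordinates the roots are the vectors $\varepsilon_i-\varepsilon_j$, with $0\leq i<j\leq n$, and
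\[
\alpha=(\varepsilon_0-\varepsilon_1)+\dots+(\varepsilon_0-\varepsilon_n).
\]
Any decomposition of $\alpha$ into roots defines a graph on $\{0,\dots,n\}$, with an edge $ij$ for each summand $\varepsilon_i-\varepsilon_j$. On each connected component the coordinates of $\alpha$ add up to zero, so that each component contains the vertex $0$. Thus the graph is connected, and $r(\alpha)=n$. Hence
\[
\hgt I(\alpha)=\alpha\cdot\alpha-\binom{n+1}{2},\qquad\ara I(\alpha)=\alpha\cdot\alpha-n.
\]

\medskip
The assumption of Theorem \ref{main} cannot be omitted. For one arrow between two vertices and $\alpha=(3,1)$, we have $\alpha\cdot\alpha-r(\alpha)=8$. But $I(\alpha)$ is the product of two ideals generated by three indeterminates each, and the five coefficients of the product of two generic binary quadratic forms generate it up to radical. We do not determine $\ara I(\alpha)$ for arbitrary $\alpha$. In particular, for a proper multiple of a real root, we do not know whether the inequality of Lemma \ref{vanishing} always holds for the arithmetical rank as well.

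\begin{thebibliography}{99}

\bibitem{Ba95} M. Barile, \textit{Arithmetical ranks of ideals associated to symmetric and alternating matrices}, J. Algebra \textbf{176} (1995), 59--82.

\bibitem{BMM} M. Batavia, A. Maithani, K. Mohana Sundaram, \textit{The arithmetic rank of nullcones of classical invariant rings}, arXiv:2608.29445.

\bibitem{BPW} M. Batavia, V. Pandey, U. Walther, \textit{On the arithmetic rank and cohomological dimension of some residual intersections}, arXiv:2610.25680.

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \textit{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{BBLSZ} B. Bhatt, M. Blickle, G. Lyubeznik, A. K. Singh, W. Zhang, \textit{Applications of perverse sheaves in commutative algebra}, arXiv:2308.03155.

\bibitem{BS90} W. Bruns, R. Schw\"anzl, \textit{The number of equations defining a determinantal variety}, Bull. London Math. Soc. \textbf{22} (1990), 439--445.

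\bibitem{BDIKP} C. Bu, B. Davison, A. Ib\'a\~nez N\'u\~nez, T. Kinjo, T. P\u{a}durariu, \textit{Cohomology of symmetric stacks}, arXiv:2502.04253.

\bibitem{CB01} W. Crawley-Boevey, \textit{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

\bibitem{D23} B. Davison, \textit{The integrality conjecture and the cohomology of preprojective stacks}, J. Reine Angew. Math. \textbf{804} (2023), 105--154.

\bibitem{D25} B. Davison, \textit{BPS Lie algebras and the less perverse filtration on the preprojective CoHA}, arXiv:2007.03289.

\bibitem{De74} P. Deligne, \textit{Th\'eorie de Hodge, III}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{44} (1974), 5--77.

\bibitem{He} L. Hennecart, \textit{Cohomological integrality for symmetric quotient stacks}, arXiv:2408.15786.

\bibitem{JPSW} J. Jeffries, V. Pandey, A. K. Singh, U. Walther, \textit{The arithmetic rank of determinantal nullcones}, arXiv:2509.20470.

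\bibitem{Ka83} V. G. Kac, \textit{Root systems, representations of quivers and invariant theory}, in: Invariant Theory (Montecatini, 1982), Lecture Notes in Math. \textbf{996}, Springer, 1983, 74--108.

\bibitem{Ki94} A. D. King, \textit{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{MR19} S. Meinhardt, M. Reineke, \textit{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. \textbf{754} (2019), 143--178.

\bibitem{RSW} T. Reichelt, M. Saito, U. Walther, \textit{Topological calculation of local cohomological dimension}, arXiv:2108.12896.

\bibitem{Sa90} M. Saito, \textit{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\end{thebibliography}

\end{document}
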